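\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\ba}{\mathbf{a}}
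\newcommand{\ratmap}{\dashrightarrow}

\title[Birational rigidity in codimension 4]{Birational rigidity of Fano 3-folds of codimension 4 with no projection centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide birational superrigidity and birational rigidity for every prime Fano $3$-fold of numerical type $\#282$, with arbitrary terminal singularities and no assumption on its equations.
Okada's superrigidity theorem for this type fails without its hypotheses: there is a quasi-smooth example with a non-biregular birational involution, and another which is birational to a del Pezzo fibration of degree $1$.
We also extend his theorem for the types $\#25$, $\#166$ and $\#308$ beyond the quasi-smooth case.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mbC$.
A Fano $3$-fold $X$ with $\mbQ$-factorial terminal singularities is {\it prime} if $\Cl(X)=\mbZ\cdot K_X$.
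It is {\it birationally rigid} if every Mori fiber space birational to $X$ is isomorphic to $X$, and {\it birationally superrigid} if moreover all its birational self-maps are biregular.

The Graded Ring Database \cite{GRDB} has four candidates for singular prime Fano $3$-folds of codimension $4$ with no projection centers (see \cite{Ok1}).
They are listed below, where $(b,\rho)$ stands for $\frac1\rho(1,-1,b)$.
\[
\begin{array}{c|c|c|l}
\text{type} & h^0(-K_X) & (-K_X)^3 & \text{basket}\\ \hline
\#25 & 0 & 1/70 & 7\times(1,2),\ (1,5),\ (3,7)\\
\#166 & 0 & 1/6 & 11\times(1,2),\ (1,3)\\
\#282 & 1 & 1/42 & 2\times(1,2),\ 2\times(1,3),\ (1,6),\ (1,7)\\
\#308 & 1 & 1/30 & (1,2),\ (1,3),\ (2,5),\ 2\times(1,6)
\end{array}
\]
In this paper a {\it numerical type} consists of these data only, the basket being understood in the sense of Reid \cite{Re}.
We assume neither quasi-smoothness nor anything about the generators and relations of the anticanonical ring.
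If an index occurs only once in one of these baskets, then $X$ has a unique point of that index, and it is a cyclic quotient singularity.

Okada \cite{Ok1} proved birational superrigidity of the quasi-smooth prime Fano $3$-folds of codimension $4$ of types $\#25$, $\#166$ and $\#308$.
For $\#282$ he proved it for the quasi-smooth members of the two cluster formats $\mathsf G_2^{(4)}$ and $\mathsf C_2$ of Coughlan and Ducat \cite{CD}, under a generality assumption in the second format.
Later work in codimension $4$ constructs $\#308$ \cite{Ta1} and Sarkisov links from projection centers \cite{Ca}, \cite{Ta2}; see also the survey \cite[Section 7]{DGO}.
As far as we know, the remaining Fano $3$-folds of type $\#282$ have not been treated.
Our first theorem covers all of them.
By a {\it line} on such a $3$-fold we mean a curve $C$ with $-K_X\cdot C=1/42$.

\begin{Thm}\label{main1}
Let $X$ be a prime Fano $3$-fold of numerical type $\#282$, and let $E\subset Y$ be the exceptional divisor of the Kawamata blowup $Y\to X$ of its point of index $6$.
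\begin{enumerate}
\item If $X$ contains no line, then it is birationally superrigid.
\item If $X$ contains a line, then it is birationally superrigid if and only if $|-9K_Y-E|\neq\emptyset$, and it is birationally rigid if and only if $|-18K_Y-E|\ne\emptyset$.
\end{enumerate}
\end{Thm}

All the possibilities in (2) occur.

\begin{Thm}\label{main2}
There are quasi-smooth prime Fano $3$-folds $X_0,X_1,X_2$ of numerical type $\#282$ in $\mbP(1,6,6,7,8,9,10,11)$, each containing a line, with the following properties.
\begin{enumerate}
\item $X_0$ and $X_1$ are in $\mathsf C_2$ format. The first is birationally superrigid, and the second is birationally rigid but not superrigid.
\item $X_2$ is birational to a del Pezzo fibration of degree $1$ over $\mbP^1$.
\end{enumerate}
\end{Thm}

Thus the generality assumption in \cite{Ok1} cannot be removed, and without an assumption on the format even birational rigidity fails.
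A comparable appearance of involutions on special members was found for weighted hypersurfaces by Cheltsov and Park \cite{CP}.
For the other three types we prove the following.

\begin{Thm}\label{main3}
Every prime Fano $3$-fold of numerical type $\#25$ is birationally superrigid.
So is every prime Fano $3$-fold of numerical type $\#166$ or $\#308$ whose non-Gorenstein points are quotient singularities.
\end{Thm}

The weak Fano $3$-fold in the middle of a Sarkisov link from $X$ has smaller degree than $X$, and its anticanonical ring is contained in that of $X$.
We restrict it by the calculus of baskets of J.~A.~Chen and M.~Chen \cite{CC}.
Non-quotient singular points are handled by Nadel vanishing, an idea taken from Zhuang \cite{Zh}.
We recover the structure of the anticanonical ring from the numerical type, as Jiang \cite{Ji} did for certain weighted hypersurfaces.
Once this is done, the test class computations for $\#166$ and $\#308$ are essentially those of \cite{Ok1}.

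\section{Birational superrigidity}

\subsection{Basic properties}

Let $X$ be a prime Fano $3$-fold.
We set $A=-K_X$ and $R=\bigoplus R_m$, where $R_m=H^0(X,mA)$.
The ring $R$ is factorial and Gorenstein, with $\omega_R=R(-1)$.
We write $D_f$ for the divisor of $f\in R_m$.
The index of a point of $X$ is the greatest common divisor of the degrees of the sections which do not vanish there.

Let $Y\to X$ be an extremal divisorial extraction in the Mori category, with exceptional divisor $E$ of discrepancy $a$.
We denote the pullback of $A$ again by $A$, and put $B=-K_Y=A-aE$.
The anticanonical ring of $Y$ is the subring $R(Y)\subset R$ with
\[
R(Y)_m=\{f\in R_m\mid \ord_E f\ge ma\}.
\]
The volume of $B$ is less than $A^3$, since this holds for the ample divisor $A-\varepsilon E$.
Proper transforms are marked with a tilde.

The only extraction from a point of type $\frac1\rho(1,c,\rho-c)$ is the {\it Kawamata blowup} \cite{Ka2}.
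For it $a=1/\rho$, $E=\mbP(1,c,\rho-c)$ and $E^3=\rho^2/c(\rho-c)$.
For $f\in R_m$, the integer $\rho\ord_E f$ is the weighted order of $f$ in orbifold coordinates.
We call it the {\it weight} of $f$ at the point. It is congruent to $m$ modulo $\rho$.

We call $Y\to X$ a {\it Sarkisov extraction}, and the image of $E$ a {\it Sarkisov center}, if it initiates a Sarkisov link.
We use the following standard facts (\cite{Co1}; see also \cite[Section 2.2]{Ok2}).
\begin{itemize}
\item A non-biregular birational map from $X$ to a Mori fiber space is a composite of Sarkisov links. Hence $X$ is birationally superrigid if and only if it has no Sarkisov center.
\item If $\mcM\subset|nA|$ is movable and $(X,\frac1n\mcM)$ is not canonical, then there is a Sarkisov extraction with $\ord_E\mcM>na$.
\item For a Sarkisov extraction, $B$ lies in the interior of the movable cone, so that $\ord_E\mcM>na$ for some movable $\mcM\subset|nA|$. Moreover $Y$ is isomorphic in codimension $1$ to a terminal $3$-fold $V$ with $-K_V$ nef and big.
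\end{itemize}
We call $V$ a {\it weak Fano model}.
Its anticanonical ring is $R(Y)$, so $(-K_V)^3<A^3$.
By the negativity lemma, the discrepancy of a divisor over $V$ is at most its discrepancy over $X$.

\begin{Lem}\label{lem:mmp}
Let $\mcM\subset|nA|$ be movable. Suppose that $(X,\frac1n\mcM)$ is canonical and $\ord_E\mcM\ge na$.
Then we can run a $B$-MMP on $Y$, and it consists of flips.
If $B$ is big, then $R(Y)$ is the anticanonical ring of a terminal weak Fano $3$-fold of degree less than $A^3$.
If $B$ is not big and $B^3=0$, then $B$ is nef.
\end{Lem}

\begin{proof}
Necessarily $\ord_E\mcM=na$, so the pair $(Y,\frac1n\tilde\mcM)$ is canonical and $\tilde\mcM\sim nB$.
A log MMP for the klt pair $(Y,(\frac1n+\varepsilon)\tilde\mcM)$ is a $B$-MMP, and it contracts no divisor since $B$ is movable.
It is crepant for the first pair, so it ends with a canonical $3$-fold whose anticanonical divisor is nef.
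If $B$ is big, we take a terminalization of this $3$-fold.

For the last assertion it suffices to see that each flip increases $B^3$.
On a common resolution write $B=B^++F$.
Then $B^3-(B^+)^3=F^2\cdot B^+$.
This is negative by the Hodge index theorem, because $B^+$ is relatively ample and $F$ dominates the flipped curves.
\end{proof}

The next lemma is the test class method of \cite{CPR}, in the form used in \cite{Ok1}.

\begin{Lem}\label{lem:test}
Consider the Kawamata blowup of a point $\msp$ of type $\frac1\rho(1,c,\rho-c)$.
Let $f_1,\dots,f_k\in R$ be homogeneous elements with finitely many common zeros, and put $e=\min(\ord_Ef_i/\deg f_i)$.
If $D_i\in|n_iA|$, $i=1,2$, have no common component, then
\begin{equation}\label{eq:test}
n_1n_2A^3\ge e\,(\ord_ED_1)(\ord_ED_2)\,E^3.
\end{equation}
In particular, $\msp$ is not a Sarkisov center if $e\ge c(\rho-c)A^3$.
\end{Lem}

\begin{proof}
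A curve which is not contained in $E$ lies outside some $\tilde D_{f_i}$.
Hence $A-eE$ is nef, and we intersect it with $\tilde D_1\cdot\tilde D_2$.
For the last assertion take $D_1,D_2\in\mcM$, where $\ord_E\mcM>n/\rho$.
\end{proof}

\begin{Lem}\label{lem:nadel}
Let $\msp\in X$ be a point of index $\rho\ge1$ which is a Sarkisov center.
If $A\cdot C\ge\frac14(\rho+1)^2A^3$ for every curve $C$ through $\msp$, then $\msp\notin\Bs|\rho A|$.
\end{Lem}

\begin{proof}
Take a movable $\mcM\subset|nA|$ with $\ord_E\mcM>na$.
The intersection of two general members has degree $n^2A^3$, so a curve through $\msp$ appears in it with multiplicity at most $4n^2/(\rho+1)^2$.
By \cite[Theorem 3.1]{Co2}, this multiplicity exceeds $4/c^2$ if $(X,c\mcM)$ is not log canonical along the curve.
Thus, for $c$ slightly less than $(\rho+1)/n$, the pair $(X,c\mcM)$ is klt on a punctured neighborhood of $\msp$.
It is not klt at $\msp$, since $a\ge1/\rho$ gives $c\ord_E\mcM>(\rho+1)a\ge a+1$.

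Let $g\colon Z\to X$ be a log resolution and $F$ the fixed part of $g^*\mcM$.
The $\mbQ$-divisor $L=(\rho+1)g^*A-cF$ is nef and big.
By Kawamata--Viehweg vanishing, the subsheaf $\mcJ=g_*\mcO(K_Z+\lceil L\rceil)$ of $\mcO_X(\rho A)$ has $H^1(\mcJ)=0$.
Near $\msp$ it is given by the multiplier ideal of $c\mcM$, so $\msp$ is an isolated point of the support of $\mcO_X(\rho A)/\mcJ$.
Hence some section of $\rho A$ does not vanish at $\msp$.
\end{proof}

\subsection{Weak Fano $3$-folds of small degree}

Let $V$ be a terminal weak Fano $3$-fold, $d=(-K_V)^3$ and $P_m=h^0(-mK_V)$.
For each pair $(b,\rho)$ in its basket, normalized by $b\le\rho/2$, we take the number $\rho/b$ with multiplicity $b$.
We call the resulting numbers $\alpha_1,\dots,\alpha_\sigma\ge2$ the {\it slopes} of $V$.
Reid's Riemann--Roch formula \cite{Re}, rearranged as in \cite{CC}, reads
\begin{equation}\label{eq:RR}
\begin{gathered}
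d=2P_1-6+\sigma-\sum_i\frac1{\alpha_i},\\
P_m-P_{m-1}=m^2(P_1-3)+2+\binom m2\sigma-\sum_i\sum_{j\ge1}(m-j\alpha_i)_+,
\end{gathered}
\end{equation}
where $x_+=\max\{x,0\}$.
The case $m=2$ gives $\sigma=10-5P_1+P_2$.

\begin{Lem}\label{lem:basket}
The following assertions hold.
\begin{enumerate}
\item If $(P_1,P_2)=(0,2)$, then $d\ge1/6$.
\item If $(P_1,\dots,P_4)=(0,1,0,1)$, then $d\ge1/70$.
\item If $P_1=\dots=P_5=1$ and $P_6=3$, then $d\ge1/42$, with equality only for the basket of $\#282$.
\item If $P_1=\dots=P_5=1$ and $P_6=2$, then the slopes are $2,2,3,3,5,\rho$ for an integer $\rho\ge8$. Moreover $d=2/15-1/\rho$, $P_7=2$ and $P_8=3$.
\item Let $P_1=P_2=P_3=0$. If $P_4=0$, then $d=1/60$ and all points of $V$ have index at most $5$. If $P_4=1$ and $d<1/70$, then the basket is $\{5\times(1,2),2\times(1,3),(1,4),(2,7)\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Assertion (5) is read off from the list of baskets with $P_1=P_2=0$ in \cite[Theorem 3.5]{CC}.
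For the others put $g_k=\sum_i(k-\alpha_i)_+$.
This is a convex function of $k$ which takes integer values at integers.

(1) Here $\sigma=12$ and $d=\sum b(\rho-2b)/2\rho$, and every nonzero term is at least $1/6$.

(2) We have $\sigma=11$, $g_3=9$ and $g_4=19$.
A pair $(b,\rho)$ contributes $\min\{\rho-2b,(4b-\rho)_+\}$ to $g_4-2g_3=1$.
So exactly one pair has slope strictly between $2$ and $4$, and it is $(b,2b+1)$ or $(b,4b-1)$.
Also $\sum_i\min\{1,(\alpha_i-3)_+\}=\sigma-g_4+g_3=1$.
One solution is $\{9\times(1,2),(2,7)\}$, for which $d<0$.
The others are $\{(10-b)\times(1,2),(b,2b+1),(1,\rho)\}$ with $\rho\ge4$.
For them $d=b/(4b+2)-1/\rho$, whose least positive value is $1/70$.

(3), (4) We have $\sigma=6$, $g_3=2$, $g_4=6$, $g_6=17-P_6$ and $g_5+\sum(5-2\alpha_i)_+=12$.
Convexity forces $g_5=10$.
So four slopes are at most $3$, and the other two, $\alpha$ and $\beta$, are at least $5$.
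The equalities $\sum(5-2\alpha_i)_+=2=\sum(3-\alpha_i)_+$ show that the first four are $2,2,3,3$.
Hence
\[
(6-\alpha)_++(6-\beta)_+=3-P_6,\qquad d=\tfrac13-\tfrac1\alpha-\tfrac1\beta>0.
\]
Since $\alpha,\beta$ are integers or equal half-integers, the assertions follow from this and \eqref{eq:RR}.
\end{proof}

\subsection{Kawamata blowups of degree zero}

\begin{Lem}\label{lem:zero}
Let $W\to X$ be the Kawamata blowup of a point $\msp$ of type $\frac1\rho(1,c,\rho-c)$, with $E=\Proj\mbC[x,y,z]$.
Suppose that $B=-K_W$ is nef, that $B^3=0$, and that $R(W)$ contains three algebraically independent elements.
\begin{enumerate}
\item $B$ is semiample, and restriction to $E$ gives a finite injective homomorphism $R(W)\to\mbC[x,y,z]$.
\item If $\msp\in\Bs|\rho A|$, then $R(W)=\mbC[x,y,z]^G$ for a finite perfect group $G$ of graded automorphisms.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The divisor $-K_W$ is nef and abundant, hence semiample by \cite[Theorem 6.1]{Ka1}.
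This gives finiteness.
A nonzero section of $mB-E$ would make $B$ big, which gives injectivity.

(2) Put $R^0=R(W)$.
It is normal, hence a direct summand of $\mbC[x,y,z]$, and so it is Cohen--Macaulay.
Since $B$ is not big, $\rho\ord_Ef\le\deg f$ for all nonzero homogeneous $f\in R$.
Therefore the prime factors in $R$ of a homogeneous element of $R^0$ lie in $R^0$, and $R^0$ is factorial.

The morphism $\pi\colon W\to\Proj R^0$ is a genus one fibration with multisection $E$.
Consider the sequence
\[
0\to\mcO_W(\rho B)\to\mcO_W(\rho A)\to\mcO_E\to0.
\]
By assumption, $1\in H^0(\mcO_E)$ has nonzero image in $H^1(W,\rho B)$.
We have $H^1(\pi_*\mcO_W(\rho B))=0$ because $R^0$ is Cohen--Macaulay of dimension $3$.
The sheaf $R^1\pi_*\mcO_W(\rho B)$ is torsion free by \cite[(2.17.4)]{Ko}, because $\rho B-K_W$ is numerically a pullback.
So the image of $1$ remains nonzero on the generic fiber of $\pi$.

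Under the adjunction isomorphism $\mcO_E\cong\omega_E(\rho+1)$, the section $1$ corresponds to $\Omega=dx\wedge dy\wedge dz$.
On the generic fiber, the connecting map is the sum of residues at the points of $E$, that is, the trace.
Thus $\Omega$ has nonzero trace under $h\colon\mbA^3\to\Spec R^0$.
This trace is regular on the smooth locus.
Its pullback is therefore a nonzero regular $3$-form on $\mbA^3$ of the same degree as $\Omega$, hence a constant multiple of $\Omega$.
It follows that $h$ is \'etale in codimension $1$.
The complement of a subset of codimension $2$ in $\mbA^3$ is simply connected, so $h$ is the quotient by a finite group $G$.
The group $\mbC^*$ normalizes $G$ and hence commutes with it.
Finally $\operatorname{Hom}(G,\mbC^*)=\Cl(R^0)=0$.
\end{proof}

\begin{Rem}\label{rem:indep}
Let $f,g,h\in R$ be non-proportional homogeneous prime elements, and let $f^i,g^j$ be the lowest powers of $f,g$ of equal degree.
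If $f,g,h$ are algebraically dependent, then $h$ divides a nonzero form in $f,g$, and hence a member of the pencil $\langle f^i,g^j\rangle$.
This is how we will check algebraic independence.
\end{Rem}

\section{Exclusion of centers by numerical data}

In this section $X$ is as in Theorem \ref{main1} or Theorem \ref{main3}.
We denote by $\msp_\rho$ a point of index $\rho$.
The numbers $\dim R_m$ are given by \eqref{eq:RR}.
Theorem \ref{main3} is the union of Theorems \ref{thm:25}, \ref{thm:166} and \ref{thm:308}.

\begin{Lem}\label{lem:gor}
No curve and no Gorenstein point of $X$ is a Sarkisov center.
\end{Lem}

\begin{proof}
In each of the four types, $1/A^3$ is the Cartier index of $A$.
Hence $A\cdot C\ge A^3$ for every curve $C$.
If $C$ is a Sarkisov center, then some movable $\mcM\subset|nA|$ has multiplicity greater than $n$ along $C$.
This gives $n^2A^3>n^2A\cdot C$, a contradiction.

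If a Gorenstein point $\msp$ is a Sarkisov center, then by Lemma \ref{lem:nadel} some $p\in R_1$ does not vanish at $\msp$.
So the type is $\#282$ or $\#308$, and $R_m=\mbC p^m$ for $m\le4$.
A weak Fano model $V$ then has $P_1=\dots=P_4=0$.
By Lemma \ref{lem:basket}(5), all discrepancies of exceptional divisors over $V$ are at least $1/5$.
This is impossible, as there is a divisor of discrepancy $1/6$ over $X$.
\end{proof}

\subsection{Numerical type $\#25$}

\begin{Thm}\label{thm:25}
If $X$ is of type $\#25$, then it is birationally superrigid.
\end{Thm}

\begin{proof}
We have $\dim R_m=0,1,0,1$ for $m=1,\dots,4$.
Let $V$ be a weak Fano model of a Sarkisov extraction.
Its degree is less than $1/70$.
By Lemma \ref{lem:basket}(2) and (5), it has $P_2=0$ and basket $\{5\times(1,2),2\times(1,3),(1,4),(2,7)\}$.
In particular only one exceptional divisor over $V$ has discrepancy at most $1/5$.
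The center is neither $\msp_5$ nor $\msp_7$, since otherwise $R_2\subset R(Y)$.
So the Kawamata blowups of $\msp_5$ and $\msp_7$ give two such divisors, a contradiction.
\end{proof}

\subsection{Numerical type $\#166$}

\begin{Thm}\label{thm:166}
If $X$ is of type $\#166$ and its non-Gorenstein points are quotient singularities, then it is birationally superrigid.
\end{Thm}

\begin{proof}
We have $R_1=0$, $R_2=\langle p,q\rangle$ and $R_3=\langle r,s\rangle$, where we choose $r$ to vanish at $\msp_3$.
All nonzero elements of $R_2$ and $R_3$ are prime.
The pair $(X,\frac12|2A|)$ is canonical, since otherwise there would be a weak Fano model contradicting Lemma \ref{lem:basket}(1).

Let $W\to X$ be the Kawamata blowup of $\msp_3$.
Then $p,q,r\in R(W)$ and $B^3=0$.
By Lemmas \ref{lem:mmp} and \ref{lem:basket}(1), $B$ is nef and not big.
In particular $\msp_3$ is not a Sarkisov center.

Suppose that $s(\msp_3)=0$.
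By Lemma \ref{lem:zero} and Remark \ref{rem:indep}, $R(W)=\mbC[x,y,z]^G$, where the variables have degrees $1,1,2$ and $G$ is perfect.
Since $R_1=0$, the group $G$ is nontrivial, so it is the binary icosahedral group acting on $\langle x,y\rangle$.
Then $\dim R(W)_2=1$, which is false.
Hence $s(\msp_3)\ne0$.
Every curve in $D_q\cap D_r$ passes through $\msp_3$, because $B$ is nef and $B\cdot\tilde D_q\cdot\tilde D_r=6B^3=0$.
So $q,r,s$ have finitely many common zeros, for any nonzero $q\in R_2$.

Given a point $\msp_2$, we choose $q$ to vanish there.
Lemma \ref{lem:test} applies to $q,r,s$ with $e\ge1/6=A^3$, and excludes $\msp_2$.
\end{proof}

\subsection{Numerical type $\#308$}

Here $R_m=\mbC p^m$ for $m\le4$, $R_5=\langle p^5,q\rangle$ and $R_6=\langle p^6,pq,r,s\rangle$.
The point $\msp_5$ is of type $\frac15(1,2,3)$.

\begin{Lem}\label{lem:308}
The sections $p,q,r,s$ have no common zero.
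\end{Lem}

\begin{proof}
The curve $\Gamma=\Proj R/(p,q)$ has degree $1/6$.
Its ring is Gorenstein with $a$-invariant $5$ and vanishes in degrees $1,\dots,5$.
By duality, $H^1(\mcO_\Gamma(m))=0$ for $0\le m\le4$.
So every reduced component $C$ of $\Gamma$ is isomorphic to $\mbP^1$, and the line bundle $\mcO_X(mA)|_C/\text{torsion}$ has degree at least $-1$.
That is,
\begin{equation}\label{eq:deg}
mA\cdot C-\sum_{\msp\in C}c_\msp(m)\ge-1\qquad(1\le m\le4),
\end{equation}
where $c_\msp(m)$ is the least local intersection number of $C$ with the divisor of a local section of $\mcO_X(mA)$ at $\msp$.

Suppose that $q(\msp_5)=0$, and let $W\to X$ be the Kawamata blowup of $\msp_5$.
Then $B^3=0$, $6B$ is Cartier, and $p,q\in R(W)$.
We may assume $r\in R(W)$, since this is one linear condition on $R_6$.
The group $G$ of Lemma \ref{lem:zero}(2) is necessarily trivial for the degrees $1,2,3$, whereas $\dim R(W)_2=1$.
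By that lemma and Remark \ref{rem:indep}, $B$ is not nef.
So $B\cdot\tilde C_0<0$ for some component $C_0$ of $\Gamma$.

For every component $C$ we have $c_{\msp_5}(4)\ge\frac45E\cdot\tilde C$.
Thus \eqref{eq:deg} gives $4B\cdot\tilde C\ge-1$, and so $B\cdot\tilde C\ge-1/6$, with equality for $C_0$.
If $p$ has weight $1$ at $\msp_5$, then local sections of $A$ have weight at least $6$ modulo $p$.
In that case \eqref{eq:deg} gives the contradiction
\[
-1\le A\cdot C_0-\tfrac65E\cdot\tilde C_0<6B\cdot\tilde C_0=-1.
\]
Hence $\ord_Ep\ge6/5$.
Now $E\cdot\tilde\Gamma\ge(\ord_Ep)(\ord_Eq)E^3\ge5$, so that $B\cdot\tilde\Gamma\le-5/6$.
But $\Gamma$ has at most five components counted with multiplicity.
So all these inequalities are equalities: $\tilde D_q\sim5B$, $\tilde D_p\cdot\tilde D_q=\tilde\Gamma$, and $B$ is negative on every component of $\tilde\Gamma$.

On the normalization of $\tilde D_p$, let $Q\equiv5B$ be the divisor of $q$.
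It is negative on each of its components.
Its support is therefore negative definite, and $Q$ is the only effective $\mbQ$-divisor in its numerical class.
So the integral divisor of $r$ equals $\frac65Q$.
It follows that $\Gamma=5C$ as a cycle, with $A\cdot C=1/30$.
Since $\Gamma$ contains all the non-Gorenstein points, \eqref{eq:deg} gives $\frac1{30}-\frac12-\frac13-\frac15-\frac16\ge-1$, which is false.

Therefore $\msp_5\notin\Gamma$, and $6A$ is a Cartier divisor of degree $1$ on $\Gamma$.
So $\Gamma$ is integral and isomorphic to $\mbP^1$.
The sections $r,s$ are linearly independent on $\Gamma$, and hence have no common zero on it.
\end{proof}

\begin{Thm}\label{thm:308}
If $X$ is of type $\#308$ and its non-Gorenstein points are quotient singularities, then it is birationally superrigid.
\end{Thm}

\begin{proof}
At a point of index $2$, $3$ or $6$, choose $r$ to vanish and apply Lemma \ref{lem:test} to $p,q,r$.
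We get $e\ge\frac1{10},\frac2{15},\frac16$ respectively, while $c(\rho-c)A^3=\frac1{30},\frac1{15},\frac16$.
So these points are excluded.

At $\msp_5$ we use $p,r,s$.
If $p$ has weight $1$, we add multiples of $pq$ to $r$ and $s$ so that both have weight at least $6$.
Then $e\ge1/5=6A^3$ and we are done.
Otherwise $\ord_Ep\ge6/5$ and $e\ge1/30$.
Then \eqref{eq:test}, applied to $D_p$ and a general member of a movable $\mcM\subset|nA|$, gives $\ord_E\mcM\le n/5$.
This excludes $\msp_5$.
\end{proof}

\subsection{Numerical type $\#282$}

The Hilbert series of $R$ is
\begin{equation}\label{eq:hilb}
\frac{1+T^8+T^9+T^{10}+T^{11}+T^{19}}{(1-T)(1-T^6)^2(1-T^7)}.
\end{equation}
Let $p$ span $R_1$. Choose $q,r\in R_6$ and $s,t,u,v,w$ of degrees $7,\dots,11$ which form bases of $R/(p)$ in these degrees.
Let $W\to X$ be the Kawamata blowup of $\msp_7$, with exceptional divisor $E_7=\mbP(1,1,6)$.

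\begin{Prop}\label{prop:ring}
The following assertions hold.
\begin{enumerate}
\item $R(W)=\mbC[p,q,r]$, and $p,q,r$ define a morphism $W\to\mbP(1,6,6)$.
\item $R$ is free over $\mbC[p,q,r,s]$ with basis $1,t,u,v,w,tw$. In particular $X$ has codimension $4$.
\item We have $s(\msp_7)\ne0$. There are orbifold coordinates $x=p$, $y=t$, $z$ at $\msp_7$, of weights $1,1,6$. Modulo $x$, the leading terms of $u,v,w$ are nonzero multiples of $y^2,y^3,y^4$, and those of $q,r$ span $\langle y^6,z\rangle$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{lem:basket}(3), the pair $(X,\frac16|6A|)$ is canonical.
We have $p,q,r\in R(W)$ and $(-K_W)^3=0$.
By Lemmas \ref{lem:mmp} and \ref{lem:basket}(3), $-K_W$ is nef.
So Lemma \ref{lem:zero}(1) gives a finite extension $R(W)\subset\mbC[x,y,z]$, in which we may assume $p=x$.
As $R(W)$ is normal, an element of it which is divisible by $x$ in $\mbC[x,y,z]$ is divisible by $p$ in $R(W)$.
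Hence $q,r$ span $\langle y^6,z\rangle$ modulo $x$, and $\mbC[x,y,z]$ is finite of degree $6$ over $\mbC[p,q,r]$.

Let $k\le6$ be its degree over $R(W)$.
The norm of $y$ is a nonzero element of $R(W)_k$ divisible by $y$, so it is not a multiple of $p^k$.
Hence $k=6$ and $R(W)=\mbC[p,q,r]$.
Together with semiampleness, this proves (1).

Since $s\notin R(W)$, we have $s(\msp_7)\neq0$.
So $p,q,r,s$ have no common zero, and $R$ is free over the ring they generate.
By \eqref{eq:hilb}, a basis has degrees $0,8,9,10,11,19$.
By Gorenstein duality, each of $tw$ and $uv$ spans the socle of $R/(p,q,r,s)$.
This proves (2).

For $8\le m\le11$, taking the part of weight $m-7$ embeds $R_m/R(W)_m$ into $\mbC[x,y]_{m-7}$.
Both spaces have dimension $m-6$, which proves (3).
\end{proof}

From now on we choose $q$ to vanish at $\msp_6$.
Then $r$ is the only generator which does not vanish there.
By the degrees modulo $6$, the sections $p,s,w$ are orbifold coordinates at $\msp_6$ in the chart $r=1$, of weights $1,1,5$.

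\begin{Lem}\label{lem:curves}
Let $C\subset X$ be a curve and write $A\cdot C=k/42$.
\begin{enumerate}
\item If $p$, $t$ and a nonzero element of $\langle q,r\rangle$ vanish on $C$, then $k=1$.
\item If $k=1$, then $C=(p=q=t=u=v=w=0)\cong\mbP(6,7)$.
\item We have $k\ne2$. If $k=3$, then $C$ contains no point of index $3$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By Proposition \ref{prop:ring}(1), $K_W\cdot\tilde C=0$, so $A\cdot C=\frac17E_7\cdot\tilde C$.
Thus $C$ passes through $\msp_7$, where it is the $z$-axis, and $E_7\cdot\tilde C=1/6$.

(2), (3) Let $k\le3$.
Since $6K_W$ is Cartier, $-6K_W\cdot\tilde C$ is an integer between $0$ and $k/7$.
So it is $0$, and $E_7\cdot\tilde C=k/6$.
This is not an integer, so $\tilde C$ lies in the fiber of $W\to\mbP(1,6,6)$ through the singular point of $E_7$.
Hence $p=q_0=0$ on $C$ for some basis $q_0,r_0$ of $\langle q,r\rangle$.
The coordinate ring of $C$ is then finite of rank $k$ over $\mbC[r_0,s]$.

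The latter ring is zero in degrees $8$ and $16$, and is spanned by $r_0^4$ in degree $24$.
Consider the characteristic polynomial of $t$.
It shows that either $t=0$ on $C$, or $k=3$ and $t^3$ is a nonzero multiple of $r_0^4$ on $C$.
In the first case $k=1$ by (1).
In the second case $C$ has no point with $s=t=0$, hence none of index $3$.
Finally, if $k=1$, then the coordinate ring is $\mbC[r_0,s]$, so $t,u,v,w$ vanish on $C$.
The point $s=0$ of $C$ has index $6$, and thus $q_0$ is proportional to $q$.
\end{proof}

The following proposition contains Theorem \ref{main1}(1).

\begin{Prop}\label{prop:282}
The only possible Sarkisov center on $X$ is $\msp_6$.
If it is a Sarkisov center, then $X$ contains a line.
\end{Prop}

\begin{proof}
Curves and Gorenstein points are excluded by Lemma \ref{lem:gor}, and $\msp_7$ is excluded because $-K_W$ is not big.
By Lemma \ref{lem:curves}, a curve through a point of index $\rho=2$ or $3$ has degree at least $3/42$ or $4/42$, respectively.
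Since $R_\rho=\mbC p^\rho$, such a point lies in $\Bs|\rho A|$.
So it is excluded by Lemma \ref{lem:nadel}.

Let $Y\to X$ be the Kawamata blowup of $\msp_6$.
Then $p,q\in R(Y)$ and $r\notin R(Y)$.
Since $p$ has weight $1$, we have $R(Y)\cap pR=pR(Y)$.
If $\msp_6$ is a Sarkisov center, then Lemma \ref{lem:basket}(4) gives $\dim R(Y)_8>\dim R(Y)_7$, so we may choose $t$ in $R(Y)$.
As $B^3=-1/105$, there is a curve on which $B$ is negative.
It is not contained in $E$, and $p,q,t$ vanish on it.
Its image is a line by Lemma \ref{lem:curves}(1).
\end{proof}

\section{Fano $3$-folds of type $\#282$ containing a line}\label{sec:line}

In this section we prove Theorem \ref{main1}(2).
Let $X$ contain the line $C$, and let $Y\to X$ be the Kawamata blowup of $\msp_6$.
Then $\Cl(Y)=\mbZ B\oplus\mbZ E$ and
\[
B^3=-\tfrac1{105},\quad B^2\cdot E=\tfrac15,\quad B\cdot E^2=-\tfrac65,\quad E\cdot\tilde C=1,\quad B\cdot\tilde C=-\tfrac17.
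\]
The part of weight $2$ of $t$ at $\msp_6$ vanishes on $C$, so it is a combination of $ps$ and $p^2$.
After subtracting a combination of $ps$ and $p^2r$ from $t$, we have $t\in R(Y)$.

\subsection{The weak Fano model}

\begin{Lem}\label{lem:local}
Modulo $p$, the leading terms of $q,t,v,u$ at $\msp_6$ are nonzero multiples of
\[
sw,\qquad s^3w,\qquad w^2,\qquad w^3+\gamma s^5w^2,
\]
respectively, where $\gamma\ne0$.
In the chart $s=1$, the ideal of $C$ is generated by $p,t$ near $C$.
The common zero locus of $p,q,t$ on $X$ is $C$.
\end{Lem}

\begin{proof}
By Proposition \ref{prop:ring}(2), there are five relations in $R/(p)$ of the form
\begin{gather*}
t^2=a_1su+l_1v,\qquad tu=a_2sv+l_2w,\qquad u^2=a_3sw+f_3,\\
v^2=l_3s^2+f_2t,\qquad w^2=g_2v+l_4su+a_4s^2t.
\end{gather*}
Here $a_i\in\mbC$, the $l_i$ are linear forms in $q,r$, and $f_j,g_j$ are forms of degree $j$ in $q,r$.
The leading terms at $\msp_7$ show that $a_1a_2a_3\ne0$ and that $l_3$ is a nonzero multiple of $q$.
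The first two relations give $l_1uv=l_2tw$ in $R/(p,s)$, so $l_1$ is a nonzero constant times $l_2$.
Since $f_3$ vanishes on $C$, it is divisible by $q$.

Now we work at $\msp_6$, modulo $p$.
The functions $q,t,u,v$ vanish on $C=(w=0)$, so they have weights at least $6,8,9,10$.
The third relation gives the leading term of $q$, and then the fourth gives that of $t$.
The second relation in weight $5$ shows that $l_2=cq$ with $c\in\mbC$.
In weight $11$ it shows that the part of weight $10$ of $v$ is a nonzero constant times $cw^2$.
The fifth relation in weight $10$ forces $c\ne0$.
The first relation now gives the leading term of $u$.

Finally put $p=t=0$ and $s=1$.
The second and fourth relations give $v=-cqw/a_2$ and $l_3=c^2q^2w^2/a_2^2$.
So $q=0$ near $C$, scheme-theoretically.
The second, first and third relations then give $v=u=w=0$.
For the last assertion put $p=q=t=0$.
Then $v=0$ by the fourth relation, $su=0$ by the first, $w=0$ by the fifth and $u=0$ by the third.
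\end{proof}

\begin{Lem}\label{lem:flip}
There is a $B$-flip $Y\ratmap Y^+$ of $\tilde C$, and $Y^+$ is a terminal weak Fano $3$-fold.
The only common zero of $p,q,t$ on $Y^+$ is the point $\mathsf q$ of index $5$ on $E$.
On $Y^+$ we have
\begin{equation}\label{eq:num}
B^3=\tfrac1{120},\qquad B^2\cdot E=\tfrac3{40},\qquad B\cdot E^2=-\tfrac{13}{40}.
\end{equation}
\end{Lem}

\begin{proof}
The pencil $\mcM=\langle p^6,q\rangle$ has $\ord_E\mcM=1$.
By Proposition \ref{prop:282}, the pair $(X,\frac16\mcM)$ is canonical, so Lemma \ref{lem:mmp} applies.
By Lemma \ref{lem:local}, the common zero locus of $p,q,t$ on $Y$ is $\tilde C\cup\{\mathsf q\}$.
So $\tilde C$ is the only $B$-negative curve, and it can be contracted and flipped.

By the same lemma, $p,t$ are part of a system of orbifold coordinates at each point of $\tilde C$, including the point $\tilde C\cap E$.
Near the image of $\tilde C$ under the contraction, the pencil $\mcL=\langle p^8,t\rangle$ has a single base point.
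Its normalized graph is a small modification on which $\mcL\sim8B$ is free and relatively ample.
This modification is therefore the flip.
Hence $p,t$ have no common zero on the flipped locus, and $B$ is nef on $Y^+$.

Near $\tilde C$, the divisor $\tilde D_t$ is smooth except at $\msp_7$, where it is an anticanonical divisor with an $A_6$ singularity.
So $(Y,\mcL)$ is canonical and $(Y,\frac18\mcL)$ is terminal near $\tilde C$.
The flip is crepant for the latter pair, and thus $Y^+$ is terminal.

Write $\tilde D_p\cdot\tilde D_t=\tilde C+Z$.
The cycle $Z$ is disjoint from $\tilde C$ and represents $8B^2$ on $Y^+$.
We have $B\cdot Z=-\frac8{105}+\frac17=\frac1{15}$ and $E\cdot Z=\frac85-1=\frac35$, which gives the first two numbers.
As $7B+E$ is trivial on $\tilde C$, the flip preserves $B\cdot(7B+E)^2=\frac{17}{15}$.
This gives the third.
\end{proof}

By Lemma \ref{lem:basket}(4), the slopes of $Y^+$ are $2,2,3,3,5,8$.
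By \eqref{eq:RR}, in degrees up to $18$ the subring $R(Y)/(p)$ of $R/(p)$ has dimension $1$ in degrees $0,6,8,9,10,12,14,17$, dimension $2$ in degrees $15,16,18$, and is zero otherwise.
So we may choose $u$ and $v$ in $R(Y)$.
In degree $15$ the ring $R/(p)$ has basis $st,qu,ru$, and $st$ has weight $9$ at $\msp_6$.
Hence there is $\xi\in R(Y)_{15}$ congruent to $ru$ modulo $p$.

For $f\in R(Y)$ let $\bar f\in\mbC[p,s,w]$ be its restriction to $E$.
After rescaling, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:bar}
\bar q\equiv sw,\quad\bar t\equiv s^3w,\quad\bar u\equiv0,\quad\bar v\equiv w^2,\quad\bar\xi\equiv w^3+\gamma s^5w^2\pmod p.
\end{equation}
Up to degree $18$, a basis of $R(Y)/(p)$ is
\begin{equation}\label{eq:basis}
1,\ q,\ t,\ u,\ v,\ q^2,\ qt,\ qu,\ \xi,\ qv,\ t^2,\ tu,\ q^3,\ u^2.
\end{equation}
Modulo $p$, the element $tv$ is thus a combination of $q^3$ and $u^2$.
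The coefficient of $q^3$ is $1$ by \eqref{eq:bar}, and that of $u^2$ is nonzero by the weights at $\msp_7$.
After rescaling $u$ we obtain a relation
\begin{equation}\label{eq:18}
u^2+tv-q^3=p\,g(p,q,t,u,v)+\kappa p^3\xi,\qquad\kappa\in\mbC.
\end{equation}
Let $\psi\colon Y^+\to\bar Y=\Proj R(Y)$ be the anticanonical morphism.

\subsection{The Sarkisov link}

\begin{Lem}\label{lem:k0}
Suppose that $|9B-E|=\emptyset$ and $\kappa=0$.
Then $|18B-E|\ne\emptyset$, and $\bar Y$ has an involution $\iota$ which does not preserve $\psi(E)$.
\end{Lem}

\begin{proof}
Since $v(\mathsf q)\ne0$, the ring $R(Y)$ is finite over its subring $R'$ generated by $p,q,t,u,v$.
The ring $R'$ is defined by the irreducible equation \eqref{eq:18}, so $\Proj R'$ has degree $18/(6\cdot8\cdot9\cdot10)=1/240$.
Hence $\bar Y\to\Proj R'$ is a double cover.
Let $\iota$ be its involution.

After a change of $t$, the equation reads $tv=h(p,q,t,u)$ with $h\equiv q^3-u^2$ modulo $(p,t)$.
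So $t$ is prime in $R'$ and $R'[1/t]$ is factorial, whence $R'$ is factorial.
The image of $E$ in $\Proj R'$ is therefore cut out by one element, of degree $d$ say.
If $E$ maps onto its image with degree $e\in\{1,2\}$, then $ed/240=3/40$, that is, $ed=18$.
Since $|9B-E|=\emptyset$, we have $d=18$ and $e=1$.

If $\iota$ preserves $\psi(E)$, it thus acts trivially on it.
Then $2\bar\xi$ is the restriction of $\xi+\iota^*\xi\in R'_{15}\subset\mbC qu+pR'$.
This contradicts \eqref{eq:bar}.
\end{proof}

\begin{Lem}\label{lem:k1}
Suppose that $|9B-E|=\emptyset$ and $\kappa\ne0$.
Then $|18B-E|=\emptyset$.
\end{Lem}

\begin{proof}
Let $\nu$ be the monomial valuation on $E$ at the point $\tilde C\cap E$ with $\nu(p)=1$ and $\nu(\bar t)=8$, in the chart $s=1$.
Its center on $Y^+$ lies in the flipped locus, where $p,t$ have no common zero.
As $\nu(\bar t/p^8)=0$, the section $p$ does not vanish on this center.
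Hence $\nu(\bar f)\ge m$ for every $f\in R(Y)_m$.

Below we modify $q,t,u,v$ by multiples of $p$ in $\mbC[p,q,t,u,v]$, and the coordinates $s,w$ of $E$ by multiples of $p$.
This preserves \eqref{eq:bar} and the shape of \eqref{eq:18}.
We first arrange that $\bar q=sw$, so that $\nu(w)\ge6$.
Setting $p=1$, we can write
\[
\bar t=T(s)w+t_0(s),\qquad\bar u=U(s)w+u_0(s),\qquad\bar\xi=w^3+\xi_2(s)w^2+\cdots.
\]
Here $\deg U\le3$ and $\deg\xi_2=5$ by \eqref{eq:bar}.
Moreover $\deg t_0\le2$, since $\nu(\bar t)\ge8$ and $\nu(w)\ge6$.
The coefficient of $w^3$ in \eqref{eq:18} shows that $T=s^3+cs+\kappa$ for some $c\in\mbC$.
Modifying $t$ and $u$, we may assume
\[
T=s^3+\kappa,\qquad U=bs^2+d.
\]
If $b=0$, then $\nu(\bar u)\ge9$ forces $u_0$ to be constant, and we may assume $u_0=0$.
Since $|9B-E|=\emptyset$, it follows that $(b,d)\ne(0,0)$.

Suppose that a nonzero $f\in R(Y)_{18}$ vanishes on $E$, and expand it in the basis \eqref{eq:basis}.
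Only $q^3,qv,\xi$ contribute to the coefficient of $w^3$, and they contribute $s^3,s,1$.
So they do not occur, and
\[
f=Q(q,t,u)+cv+L(1,q,t,u)
\]
with $Q$ quadratic, $c\in\mbC$ and $L$ linear.
As $s,T,U$ are linearly independent, $(Q,c)\ne(0,0)$.
The coefficient of $w^2$ gives $Q(s,T,U)+c=0$.
If $b\ne0$, this is impossible, because the polynomials
\[
T^2,\quad TU,\quad sT,\quad sU,\quad s^2,\quad U^2-b^2sT-2bds^2=d^2-b^2\kappa s,\quad1
\]
have distinct degrees.
So $b=0$ and $\bar u=dw$, and comparing degrees again shows that $Q$ is a multiple of $u^2$ and $c\ne0$.
Using $\bar f=0$, we can now modify $v$ so that $\bar v=w^2$.
The coefficient of $w^2$ in \eqref{eq:18} then expresses $\kappa\xi_2$ as a linear combination of $t_0,1,s,s^2,T,sT,T^2$.
None of these contains the monomial $s^5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Put $G=9B-E$.
By \eqref{eq:num}, $B^2\cdot G=0$ and $B\cdot G^2=-1$ on $Y^+$.
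If $\psi$ contracts a divisor, then $B$ is on the boundary of the movable cone and $\msp_6$ is not a Sarkisov center.
Otherwise the $2$-ray game continues from $Y^+$ by a flop, if necessary, and a $K$-MMP, and it produces a Sarkisov link.
By Proposition \ref{prop:282}, there is no other link from $X$.

Suppose first that $|G|\ne\emptyset$.
Then $\psi$ contracts a divisor, so $X$ is birationally superrigid.
Clearly $|18B-E|\neq\emptyset$.

Suppose next that $|G|=\emptyset$ and $\kappa=0$, so that Lemma \ref{lem:k0} applies.
The involution $\iota$ acts on the terminal crepant model $Y^+$ of $\bar Y$ as an isomorphism in codimension $1$.
If $\psi$ contracted a divisor, then $\iota$ would fix its class and $B$, hence the class of $E$, and hence $E$ itself.
So the link exists.
It ends with the contraction of $\iota(E)$, whose target is $X$.
Thus $X$ is birationally rigid but not superrigid.

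Suppose finally that $|G|=\emptyset$ and $\kappa\ne0$, so that $|18B-E|=\emptyset$ by Lemma \ref{lem:k1}.
Assume that $\psi$ contracts a prime divisor $G'$.
Then $G'\sim kG$ for an integer $k\ge1$, and $\psi(G')$ is a curve since $B\cdot G^2\ne0$.
A general member of a large multiple of $B$ is the minimal resolution of its image, which has Du Val singularities.
On it, $G'$ cuts out the reduced exceptional locus.
An end component of this locus has intersection number $-1$ or $-2$ with $G'$, so $k\le2$.
Then $18B-E=2G+E$ is effective, a contradiction.
Hence the link exists.

If $X$ were birationally rigid, the link would end with the contraction of a divisor $E'\ne E$ onto a copy of $X$.
By Proposition \ref{prop:282}, this would be the Kawamata blowup of the point of index $6$.
The numbers \eqref{eq:num} are unchanged by flops, so $E'$ would satisfy them as well.
The value of $B^2\cdot E'$ gives $E'\sim9B+jG$ with $j\in\mbZ$, and the value of $B\cdot E'^2$ gives $j=\pm1$.
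So $E'\sim18B-E$, a contradiction.
Thus $X$ is not birationally rigid.
\end{proof}

\section{Quasi-smooth examples}

In this section we prove Theorem \ref{main2}.
The variables $p,q,\dots,w$ have degrees $1,6,6,7,8,9,10,11$.

\subsection{The anticanonical surface}

Up to the names of the variables, the $\mathsf C_2$ format for $\#282$ (\cite[Example 5.5]{CD}, \cite[Section 4.2]{Ok1}) consists of the polynomials
\begin{align*}
G_1&=su-tT-qv', & G_2&=sv-qw+uT, & G_3&=q^2q'-u^2-tv,\\
G_4&=sw-qP+v'T, & G_5&=tw+uv'-qq's, & G_6&=uw-vv'-qq'T,\\
G_7&=q's^2-tP-v'^2, & G_8&=v'w-uP+q'sT, & G_9&=w^2-vP-q'T^2.
\end{align*}
The entries $t,r,S_6,R_8,Q_{10},P_{12}$ of \cite{Ok1} are our $T,-q',q,-t,v',P$.
By \cite{CD}, these polynomials define a Gorenstein scheme $K\subset\mbA^{10}$ of pure codimension $4$.

Fix a general $\lambda\in\mbC$.
Let $f_i$ be obtained from $G_i$ by putting $T=-t$, $q'=q$, $v'=v$ and $P=r^2+\lambda q^2$.
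We set $R_S=\mbC[q,r,\dots,w]/(f_1,\dots,f_9)$.

\begin{Lem}\label{lem:closure}
Let $X^\circ\subset\mbA^7_{q,\dots,w}$ be nonempty and smooth of pure dimension $3$.
Suppose that its ideal contains polynomials whose parts of highest degree are $f_1,\dots,f_9$.
Then its closure $X\subset\mbP(1,6,6,7,8,9,10,11)$ is a quasi-smooth terminal Fano $3$-fold with the numerical data of $\#282$.
It contains a line, and $X\setminus X^\circ$ is a prime anticanonical divisor.
\end{Lem}

\begin{proof}
The ring $R_S/(q,r,s)$ has basis $1,t,u,v,w,tw$.
So $R_S$ is Gorenstein of dimension $3$, with $a$-invariant $0$.
We check that its spectrum is smooth outside the origin.
For $q=1$, eliminating $v,w$ leaves the double cover $r^2=sw-tv-\lambda$ of the smooth surface $u^2+stu+t^3=1$.
This is smooth for general $\lambda$.
For $s=1$ and near $q=0$, eliminating $u,v,w$ leaves the hypersurface
\[
q(1-4t^7)=t(r^2+t^5)+O(q^2),
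\]
which is smooth along $q=0$.
The locus $q=s=0$ is the $r$-axis, along which $f_4,f_7,f_8,f_9$ eliminate $q,t,u,v$.
In particular $R_S$ is a normal domain.

Let $R$ be the homogeneous coordinate ring of $X$.
The ring $R/(p)$ is a $3$-dimensional quotient of $R_S$, so it equals $R_S$.
Hence $R$ is a Gorenstein domain with an isolated singularity, with $\omega_R=R(-1)$ and with Hilbert series \eqref{eq:hilb}.
A point of $X$ with nontrivial stabilizer lies on $p=0$.
It is either the coordinate point of $s$, or satisfies $s=q(r^2+\lambda q^2)(r^2+(\lambda+1)q^2)=0$.
So there are finitely many such points.
Each is of type $\frac1\rho(1,c,-c)$, since $p$ has degree $1$ and $R_S$ has $a$-invariant $0$.
Thus $X$ is a terminal Fano $3$-fold with anticanonical ring $R$.
Its basket is given by Lemma \ref{lem:basket}(3).
It contains the line $p=q=t=u=v=w=0$.
\end{proof}

\subsection{Examples in $\mathsf C_2$ format}

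\begin{proof}[Proof of Theorem \ref{main2}(1)]
For $\epsilon\in\{0,1\}$ and general $c_i\in\mbC$, let $X_\epsilon$ be defined by $G_1,\dots,G_9$ with
\begin{gather*}
q'=q+c_1p^6,\qquad v'=v+c_2p^{10},\\
P=r^2+\lambda q^2+c_3p^{12},\qquad T=\epsilon p^2r-t+c_4p^8.
\end{gather*}
On the chart $p=1$, the total space of this family is $K\times\mbA^1_r$.
Where $s$, $t$, $v$ or $P$ is nonzero, four variables are eliminated by the $G_i$ with $i$ in $\{1,2,4,7\}$, $\{1,3,5,7\}$, $\{2,3,6,9\}$ or $\{4,7,8,9\}$, respectively.
So $K$ is smooth there.
At the other points of $K$ we have $v=v'=0$, so $c_2=0$.
By generic smoothness, Lemma \ref{lem:closure} applies to $X_\epsilon$.

The quasi-smooth members of the $\mathsf C_2$ family form a connected, topologically locally trivial family of orbifolds.
Its general member is prime by \cite{CD}.
Since the class group is $H^2$ of the smooth locus, $X_\epsilon$ is prime.

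At $\msp_6$ the function $P$ is a unit and $q$ has weight at least $6$.
The equations $G_9,G_7,G_8$ show in turn that $v,t,u\in R(Y)$.
With $G_4$ they give
\[
\bar q=sw,\qquad\bar t=s^2(sw+c_1p^6),\qquad\bar u=\epsilon p^2s(sw+c_1p^6).
\]
Since $R(Y)_9=\langle p^9,p^3q,pt,u\rangle$, the system $|9B-E|$ is nonempty exactly when $\epsilon=0$.
The equation $G_3$ shows that $\kappa=0$.
We conclude by Lemma \ref{lem:k0} and Theorem \ref{main1}.
\end{proof}

\subsection{An example birational to a del Pezzo fibration}

Let $c_0,\dots,c_3\in\mbC$ be general.
We now use the abbreviations
\begin{gather*}
T=r-t,\quad U=r-u,\quad k=\lambda q+c_1,\quad P=r^2+qk+c_3u-c_2t-c_0s,\\
v'=v+c_0,\quad r'=r-c_2,\quad T'=T+c_3,\quad w'=w+k.
\end{gather*}
Let $\ba$ be the column vector $(v,q,u,-t)$, and let $N$ be the skew-symmetric matrix with upper triangular part
\[
N=\begin{pmatrix}0&q^2-s&U&v'\\&0&qs+T'&qT-r'\\&&0&-w'\\&&&0\end{pmatrix}.
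\]
We define $X^\circ\subset\mbA^7$ by the equations
\[
w=tT+qv-su,\qquad N\ba=0,\qquad\Pf N=0,
\]
and let $X_2$ be its closure.

\begin{Lem}\label{lem:X2}
The scheme $X^\circ$ satisfies the assumptions of Lemma \ref{lem:closure}.
\end{Lem}

\begin{proof}
Eliminate $w$ and regard the $c_i$ as variables.
The ten entries of $\ba$ and $N$ are then coordinates on the affine space with coordinates $q,r,s,t,u,v,c_0,\dots,c_3$.
The remaining five equations are the Pl\"ucker relations.
So the total space $\mathcal X$ of the family is the affine cone over $\operatorname{Gr}(2,5)$, and its vertex lies in $c_0=0$.
Hence $X^\circ$ is smooth of pure dimension $3$, and $q$ vanishes on none of its components.
It is nonempty by Lemma \ref{lem:H} below.

Consider the polynomials
\begin{align*}
F_1&=su-tT-qv+w, & F_2&=sv-qw+uT'+tr',\\
F_3&=q^3-qs+uU-tv', & F_4&=sw'-qP+Ur'+v'T',\\
F_5&=tw'-vU-q^2s-qT', & F_6&=uw'-vv'-q^2T+qr',\\
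F_8&=v'w-uP+qsT-q^2r', & F_9&=ww'-vP-qTT'-qsr',
\end{align*}
and $F_7=qs^2-tP-vv'+rw+qr'+uk+c_3q^2$.
The part of highest degree of $F_i$ is $f_i$.
All the $F_i$ vanish on $X^\circ$, because $F_1$ does and we have the identities
\begin{gather*}
N\ba=(F_3,\ F_2+qF_1,\ F_5,\ F_6),\qquad\Pf N=F_4+qF_2,\\
qF_8=uF_4-sF_6-v'F_2-r'F_3,\\
qF_7=tF_4-sF_5+v'F_1-rF_2-F_8+c_3F_3,\\
qF_9=vF_4-w'F_2+T'F_6+r'F_5.\qedhere
\end{gather*}
\end{proof}

After eliminating $w$, write $N=rN_r+sN_s+N_0$, where the three matrices depend only on $\ba$.
Their entries in positions $12,13,14,23,24,34$ are
\begin{align*}
N_r&:\quad 0,\ \ 1,\ \ 0,\ \ 1,\ \ q-1,\ \ -t,\\
N_s&:\quad -1,\ \ 0,\ \ 0,\ \ q,\ \ 0,\ \ u,\\
N_0&:\quad q^2,\ \ -u,\ \ v+c_0,\ \ c_3-t,\ \ c_2-qt,\ \ t^2-qv-k.
\end{align*}
Let $m_{ij}$ be the $2\times2$ minors of the matrix
\[
(N_r\ba,\ N_s\ba)=\begin{pmatrix}u&-q\\u+t-qt&v+qu\\t^2-v-q&-q^2-tu\\tu+q-q^2&-u^2\end{pmatrix},
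\]
and let $\Sigma\subset\mbA^4_{\ba}$ be their common zero locus.
For $\ba\notin\Sigma$, the annihilator $\Pi_\ba$ of the two columns is the unique plane which contains $\ba$ and is isotropic for $N_r$ and $N_s$.
The equation $N\ba=0$ has a solution $(r,s)$, necessarily unique, if and only if $\Pi_\ba$ is also isotropic for $N_0$.
In that case $\Pf N=0$ holds automatically.
So, away from $\Sigma$, the projection identifies $X^\circ$ with the hypersurface
\begin{equation}\label{eq:hyp}
N_0|_{\Pi_\ba}=0.
\end{equation}
The Pl\"ucker coordinates of $\Pi_\ba$ are the complementary minors.
Hence the coefficients of $c_0,c_1,c_2,c_3$ in \eqref{eq:hyp} are $m_{23},m_{12},m_{13},m_{14}$, up to sign.

\begin{Lem}\label{lem:H}
Put $\Delta=xz+y^2-\theta y$ and
\[
\Phi=(\theta-\theta x+xy)(\theta+z)+(x^2+y-\theta)\Delta-(\theta^2+\lambda)(z^2+\theta z-y\Delta).
\]
Then $X^\circ\cap(m_{12}\ne0)$ is isomorphic to a nonempty open subset of
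\[
H=(\Phi=c_0x+c_1+c_2y-c_3z)\subset\mbA^4_{\theta,x,y,z}.
\]
The hypersurface $H$ is smooth and irreducible, and $\Pic(H)=0$.
\end{Lem}

\begin{proof}
Where $m_{12}\ne0$, the plane $\Pi_\ba$ has a unique basis of the form $e_1=(-x,-y,1,0)$, $e_2=(y-\theta,-z,0,1)$.
For a skew-symmetric matrix $M$ we have
\[
M(e_1,e_2)=\Delta M_{12}+(\theta-y)M_{13}-xM_{14}+zM_{23}-yM_{24}+M_{34}.
\]
The conditions $\ba=ue_1-te_2$ and $N_r(e_1,e_2)=N_s(e_1,e_2)=0$ are equivalent to
\[
q=z^2+\theta z-y\Delta,\quad t=\theta+z-qy,\quad u=\Delta-qz,\quad v=t(\theta-y)-ux.
\]
These formulas identify $(m_{12}\ne0)\subset\mbA^4_\ba$ with an open subset of $\mbA^4_{\theta,x,y,z}$.
Substituting them gives
\[
N_0(e_1,e_2)=\Phi-c_0x-c_1-c_2y+c_3z.
\]
As $c_1$ is general, $H$ is smooth and meets this open subset.

The map $(x,y,z,\Phi)\colon\mbA^4\to\mbA^4$ is dominant with fibers of dimension at most $1$, so it is semismall.
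The hypersurface $H$ is the preimage of a general hyperplane.
For a semismall map, not necessarily proper, from a smooth connected $n$-fold to a projective space, the inclusion of such a preimage induces isomorphisms on $\pi_i$ for $i<n-1$ \cite[Part II, Sections 1.1 and 1.2]{GM}.
So $H$ is connected and $H^1(H,\mbZ)=H^2(H,\mbZ)=0$.
A smooth compactification of $H$ then has $b_1=0$, so its Picard group embeds in its second cohomology.
The latter is generated by the boundary divisors.
Hence $\Pic(H)=0$.
\end{proof}

\begin{Lem}\label{lem:prime}
The Fano $3$-fold $X_2$ is prime.
\end{Lem}

\begin{proof}
By Lemmas \ref{lem:closure} and \ref{lem:H}, it suffices to show that $m_{12}$ defines a prime divisor on $X^\circ$.
The polynomial $m_{12}=u(v+qu)+q(u+t-qt)$ is irreducible.
It does not divide $m_{14}$, which is nonzero and does not involve $v$.
So $\dim\Sigma\le2$.
The fibers of $\mathcal X\to\mbA^4_\ba$ have dimension $3$, except for the fiber over the origin, which has dimension $5$.
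Hence the preimage of $\Sigma$ in $X^\circ$ has dimension at most $1$, and we may ignore it.

As the $c_i$ vary, \eqref{eq:hyp} cuts out a linear system on the $3$-fold $(m_{12}=0)\setminus\Sigma$.
Its base locus lies in the curve $q=u=v(t^2-v)=0$.
It is not composed with a pencil, since on this $3$-fold
\[
m_{13}/m_{14}=t/u,\qquad m_{23}/m_{13}=1+(1-q)t/u.
\]
By Bertini's theorem, its general member is irreducible and generically reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
By Lemmas \ref{lem:closure}--\ref{lem:prime}, $X_2$ is a quasi-smooth prime Fano $3$-fold of type $\#282$ which contains a line and is birational to $H$.
Give $x,y,z$ the weights $1,2,3$ and put $\mu=\theta^2+\lambda$.
Over $\mbC(\theta)$, the equation of $H$ has degree $6$, and its part of highest degree is
\[
-\mu z^2+(\mu+2)xyz+x^3z+(\mu+1)y^3+x^2y^2.
\]
This defines a smooth curve of genus $1$ in $\mbP(1,2,3)$.
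Indeed, for $\mu=-2$ and $x=1$ the discriminant in $z$ is $8y^3-8y^2+1$, which has distinct roots.
So the generic fiber of $\theta\colon H\to\mbA^1$ closes up to a smooth sextic in $\mbP(1,1,2,3)$, that is, a del Pezzo surface of degree $1$.
It has Picard rank $1$ over $\mbC(\theta)$, since $\Pic(H)=0$ and the curve at infinity is irreducible.
Take a smooth projective model over $\mbP^1$ with this generic fiber and run the MMP over $\mbP^1$.
The generic fiber does not change, and the result is a del Pezzo fibration of degree $1$.
\end{proof}

\section{Remaining problems}

Okada \cite{Ok1} conjectures that a general quasi-smooth prime Fano $3$-fold of codimension at least $2$ is birationally superrigid precisely when it is singular and has no projection centers.
Theorem \ref{main2} shows that this is false if ``general'' is replaced by ``every''.

Our proof of non-rigidity in Theorem \ref{main1} does not identify the target of the link.
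We have found a del Pezzo fibration only for the family $X_2$.

\begin{Question}
Is every non-rigid prime Fano $3$-fold of type $\#282$ birational to a del Pezzo fibration of degree $1$?
\end{Question}

For $\#25$ and $\#282$ our results allow all terminal singularities.
For the other two types we have not treated non-quotient points of index greater than $1$.

\begin{Question}
Which prime Fano $3$-folds of type $\#166$ with a non-quotient point of index $2$, or of type $\#308$ with a non-quotient point of index $6$, are birationally superrigid?
\end{Question}

\end{document}
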